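\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rh}{\hat\rho}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Homogeneous functionals of a stable process\\ up to the hitting time of zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $\alpha$-stable L\'evy process, of any asymmetry, and let $T_0$ be its first hitting time of the origin. We determine the law of $\int_0^{T_0}V(X_t)\,\dd t$ for every homogeneous function $V$ for which the integral converges absolutely. When $V$ is positive, the integral factorises into an infinite beta product, or its reciprocal, and an independent variable whose law is given in closed form by double sine functions. The case $V=1$ is the theorem of Kuznetsov, Kyprianou, Pardo and Watson. We also treat the integral stopped at the $n$th change of sign of $X$. As an application, we evaluate the scale parameter of the signed functional at inverse local time, which was left open by Simon.
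\end{abstract}

\noindent\textbf{Keywords:} stable processes, hitting times, homogeneous functionals, Markov additive processes, exponential functionals, double sine function.

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a strictly stable L\'evy process on the line, with law $\PP_x$ when $X_0=x$. Up to a linear change of time, it is fixed by its index $\alpha$ and by $\rho=\PP_0(X_1>0)$, through
\[
 -\log\EE_0[e^{\iu\lambda X_1}]=|\lambda|^\alpha e^{\iu\pi\alpha(1/2-\rho)\sgn\lambda},\qquad\lambda\in\RR .
\]
Put $\rh=1-\rho$. We leave out only Brownian motion and pure drifts, so the admissible parameters are
\[
 \{\alpha\in(0,1),\ \rho\in[0,1]\}\cup\{\alpha=1,\ \rho\in(0,1)\}\cup\{\alpha\in(1,2),\ \rho\in[1-1/\alpha,1/\alpha]\}.
\]
The endpoints of the two closed intervals correspond to one-sided jumps.

Let $T_0=\inf\{t\ge0:X_t=0\}$. For $x\neq0$, this is $\PP_x$-a.s.\ finite if $\alpha>1$ and $\PP_x$-a.s.\ infinite if $\alpha\le1$. Given a degree $q\in\RR$ and weights $a_+,a_-$, define
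\[
 V(x)=a_\pm|x|^q\quad(\pm x>0),\qquad A_t=\int_0^tV(X_u)\,\dd u,\qquad A=A_{T_0}.
\]
Our aim is to compute the law of $A$. Throughout,
\[
 \delta=\alpha+q,\qquad\gamma=|\delta| .
\]
By scaling, $A$ under $\PP_x$ is distributed as $|x|^\delta A$ under $\PP_{\sgn x}$, so it is enough to start from $\pm1$.

For $V=1$ and $\alpha>1$ we have $A=T_0$. Following work on the symmetric case \cite{YYY} and the one-sided case \cite{Pes,Sim11}, Kuznetsov, Kyprianou, Pardo and Watson \cite{KKPW} proved for two-sided jumps that
\begin{equation}\label{e:KKPW}
 \EE_1[T_0^s]=\frac{\sin(\pi/\alpha)}{\sin\pi\rh}\,\frac{\sin\pi\rh(1+\alpha s)}{\sin\pi(s+1/\alpha)}\,\frac{\Gamma(1-\alpha s)}{\Gamma(1-s)},\qquad-1-\tfrac1\alpha<\Re s<1-\tfrac1\alpha .
\end{equation}
They expressed $T_0$ as the exponential functional of a two-state Markov additive process, and found by interpolation a solution of the resulting matrix recurrence. Letemplier and Simon \cite{LS14} gave a short proof using the resolvent density, read \eqref{e:KKPW} as a factorisation in law, and deduced that $T_0$ is unimodal. Later work includes a spectral formula of Mucha \cite{Muc}, and the result of Wang and Yin \cite{WY} that $T_0$ is not self-decomposable in the symmetric case.

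For $q\ne0$ the resolvent argument is unavailable, and the known results concern situations in which the recurrence is scalar. Letemplier and Simon \cite{LS19}, building on Kuznetsov and Pardo \cite{KP}, found the law of the functional stopped at the first exit from a half-line. If $X$ and $V$ are both symmetric, then $|X|$ is Markov and the theory of \cite{KP,KPW} applies. To our knowledge, the law of $A$ has not been found for any asymmetric process with two-sided jumps and $q\neq0$.

We solve the matrix recurrence for all $\alpha$, $\rho$, $q$ and $a_\pm$. Once a scalar factor has been removed, it becomes the Mellin transform of a scalar boundary value problem in a sector, and that problem can be solved explicitly. The method does not cover functions $V$ with different degrees on the two half-lines.

\medskip\noindent
In section \ref{s:pos} the weights are positive. The main result, Theorem \ref{t:main}, shows that $A$ is finite exactly when $(\alpha-1)(\alpha+q)>0$, and that it is then distributed as a product $ZW_\pm$ of two explicit independent variables. The first does not depend on $\rho$ or on the weights. Since the weights are arbitrary, this also determines the joint law of the contributions of the two half-lines.

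In section \ref{s:signed} the weights have opposite signs, which covers the signed area $\int_0^{T_0}X_t\,\dd t$. In section \ref{s:killed} the process is killed with a fixed probability whenever it jumps over zero. The resulting family of laws joins the half-line problem of \cite{LS19} to the problem above.

Section \ref{s:app} contains applications. In particular, we compute the scale parameter of $\int|X_t|^q\sgn(X_t)\,\dd t$ at inverse local time. Simon \cite[\S2.2]{Sim07} raised this problem and recorded the answer for $\alpha=2$ and for $q=-1$.

\section{The case of positive weights}\label{s:pos}

In this section $a_\pm>0$. Vectors and matrices are indexed by $\{+,-\}$, and $\mathbf a=\diag(a_+,a_-)$. The first two subsections include a killing parameter $p$, which will differ from $1$ only in section \ref{s:killed}.

\subsection{The Markov additive process}

The clock $\int_0^t|X_u|^{-\alpha}\,\dd u$ increases to infinity as $t\uparrow T_0$. Let $\tau$ be its inverse, and set $\xi_t=\log|X_{\tau(t)}|$ and $J_t=\sgn X_{\tau(t)}$. By the Lamperti--Kiu representation (\cite[Theorem 6 and \S4.1]{CPR}; see also \cite[\S3]{KKPW}), $(\xi,J)$ is a Markov additive process, and
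\[
 \EE_x[e^{z\xi_t};J_t=k]=|x|^z\bigl(e^{tF_1(z)}\bigr)_{jk},\qquad j=\sgn x,\quad-1<\Re z<\alpha,
\]
where $F_1$ is the case $p=1$ of
\begin{equation}\label{e:F}
 F_p(z)=\frac{\Gamma(\alpha-z)\Gamma(1+z)}{\pi}
 \begin{pmatrix}\sin\pi(z-\alpha\rh)&p\sin\pi\alpha\rh\\ p\sin\pi\alpha\rho&\sin\pi(z-\alpha\rho)\end{pmatrix}.
\end{equation}
The entries of $F_1(z)$ are the values at $\pm1$ of the generator of $X$ applied to $|x|^z\one_{\{\pm x>0\}}$. These are continuous in $(\alpha,\rho)$, so the formula also holds for one-sided jumps and for $\alpha=1$.

For $p=1$, put $\zeta=T_0$. We allow $p\in(0,1)$ only when $X$ has two-sided jumps. In that case $X$ changes sign at infinitely many times $\sigma_1<\sigma_2<\cdots$ before $T_0$, and we put $\zeta=\sigma_K$, where $K$ is independent of $X$ and $\PP(K=n)=(1-p)p^{n-1}$. Killing $X$ at $\zeta$ replaces $F_1$ by $F_p$.

The determinant of $F_p(z)$ vanishes when
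\begin{equation}\label{e:roots}
 \sin\pi(\alpha\rho-z)\sin\pi(\alpha\rh-z)=p^2\sin\pi\alpha\rho\,\sin\pi\alpha\rh .
\end{equation}
The left-hand side equals $\frac12[\cos\pi\alpha(\rho-\rh)-\cos\pi(\alpha-2z)]$. It is symmetric about $(\alpha-1)/2$ and strictly decreasing on $[(\alpha-1)/2,\alpha/2]$. Hence \eqref{e:roots} has exactly one root $z_2$ in $[(\alpha-1)\vee0,\ \alpha(\rho\wedge\rh)]$, and $z_1=\alpha-1-z_2\le0$ is also a root. If $p=1$, then $\{z_1,z_2\}=\{0,\alpha-1\}$. If $p<1$, then $z_2$ is interior to its interval, and $z_1<0<z_2$. For $\delta\ne0$, we set
\begin{equation}\label{e:eta}
 (\eta,\eta')=\begin{cases}(-z_1,z_2),&\delta>0,\\(z_2,-z_1),&\delta<0,\end{cases}\qquad\theta=\eta'/\gamma .
\end{equation}
In particular, if $p=1$ and $(\alpha-1)\delta>0$, then $\eta=0$ and $\theta=(\alpha-1)/\delta$.

\begin{lemma}\label{l:green}
If $z_1<\Re z<z_2$ and $j=\sgn x$, then, with absolute convergence,
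\[
 \EE_x\int_0^\zeta|X_t|^{z-\alpha}\one_{\{\sgn X_t=k\}}\,\dd t=-|x|^z\bigl(F_p(z)^{-1}\bigr)_{jk}.
\]
\end{lemma}

\begin{proof}
After the time change, the left-hand side is $|x|^z\int_0^\infty(e^{tF_p(z)})_{jk}\,\dd t$. For real $z\in(z_1,z_2)$, both $\alpha\rho-z$ and $\alpha\rh-z$ lie in $(0,1)$, so $F_p(z)$ has negative trace. Its determinant is positive by the monotonicity just noted. Therefore $e^{tF_p(z)}$ decays exponentially, and its integral is $-F_p(z)^{-1}$. For complex $z$, the entries of $e^{tF_p(z)}$ are dominated by those of $e^{tF_p(\Re z)}$, and the same conclusion holds.
\end{proof}

\subsection{The Mellin transform of the functional}

The recurrence below is that of \cite{KKPW}, with a general step and general weights. The next result shows that any bounded solution is the right one, so no uniqueness argument based on periodic functions will be needed.

\begin{proposition}\label{p:verif}
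Assume that $\delta\neq0$ and $\theta>0$. Let $m=(m_+,m_-)^T$ be analytic in the strip $-1<\Re s<\theta$ and bounded on its closed substrips, with $m_\pm(0)=1$ and
\begin{equation}\label{e:rec}
 F_p(\delta s)\,m(s)=-s\,\mathbf a\,m(s-1),\qquad0<\Re s<\theta .
\end{equation}
Then $A_\zeta<\infty$ a.s., and $\EE_{\pm1}[A_\zeta^s]=m_\pm(s)$ throughout the strip.
\end{proposition}

\begin{proof}
Fix $c\in(0,1\wedge\theta)$. For $x\ne0$ and $j=\sgn x$, define
\begin{equation}\label{e:u}
 u(x)=\frac1{2\pi\iu}\int_{c-1+\iu\RR}\Gamma(-s)m_j(s)|x|^{\delta s}\,\dd s .
\end{equation}
The gamma function decays exponentially in vertical strips. Moving the contour across the pole at $s=0$, and separately substituting $s\mapsto s-1$, we obtain
\begin{align}
 1-u(x)&=-\frac1{2\pi\iu}\int_{c+\iu\RR}\Gamma(-s)m_j(s)|x|^{\delta s}\,\dd s,\label{e:1-u}\\
 V(x)u(x)&=\frac1{2\pi\iu}\int_{c+\iu\RR}\Gamma(1-s)a_jm_j(s-1)|x|^{\delta s-\alpha}\,\dd s.\label{e:Vu}
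\end{align}
Since $\delta c\in(z_1,z_2)$, we may apply Lemma \ref{l:green} under the integral in \eqref{e:Vu}. By \eqref{e:rec}, $-F_p(\delta s)^{-1}\mathbf a\,m(s-1)=m(s)/s$. Comparing with \eqref{e:1-u} gives
\begin{equation}\label{e:pot}
 \EE_x\int_0^\zeta u(X_t)\,\dd A_t=1-u(x),\qquad\EE_x\int_0^\zeta|u(X_t)|\,\dd A_t<\infty .
\end{equation}
Now use \eqref{e:pot}, the Markov property and Fubini's theorem:
\begin{align*}
 \EE_x\int_0^\zeta e^{-A_t}(1-u(X_t))\,\dd A_t
 &=\EE_x\int_0^\zeta e^{-A_t}\int_t^\zeta u(X_r)\,\dd A_r\,\dd A_t\\
 &=\EE_x\int_0^\zeta(1-e^{-A_r})u(X_r)\,\dd A_r\\
 &=1-u(x)-\EE_x\int_0^\zeta e^{-A_r}u(X_r)\,\dd A_r .
\end{align*}
Cancelling the common term leaves $\EE_x[1-e^{-A_\zeta}]=1-u(x)$. By scaling, $\EE_{\pm1}[e^{-\lambda A_\zeta}]=u(\pm\lambda^{1/\delta})$ for $\lambda>0$. This tends to $1$ as $\lambda\downarrow0$ by \eqref{e:1-u}, so $A_\zeta$ is finite.

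For $-1<\Re s<0$, Mellin inversion in \eqref{e:u} yields
\[
 \Gamma(-s)m_\pm(s)=\int_0^\infty\lambda^{-s-1}\EE_{\pm1}[e^{-\lambda A_\zeta}]\,\dd\lambda=\Gamma(-s)\EE_{\pm1}[A_\zeta^s].
\]
The identity extends to $\Re s<\theta$, because the Mellin transform of a positive measure is singular at its abscissa of convergence.
\end{proof}

\subsection{Beta products and the double sine function}

For $x>0$ and $y\ge0$, let $B(x,y)$ be the positive random variable defined, for $\Re s>-x/\gamma$, by the L\'evy--Khintchine formula
\begin{multline*}
 \log\EE[B(x,y)^s]=s\log\frac{\Gamma(x+y)}{\Gamma(x)}\\
 +\int_0^\infty\bigl(e^{-\gamma su}-1+s(1-e^{-\gamma u})\bigr)\frac{e^{-xu}(1-e^{-yu})}{u(1-e^{-u})(1-e^{-\gamma u})}\,\dd u .
\end{multline*}
If $y>0$, the moments of order $s\le-x/\gamma$ are infinite. Malmst\'en's formula gives
\begin{equation}\label{e:B}
 \EE[B(x,y)^{s+1}]=\frac{\Gamma(x+y+\gamma s)}{\Gamma(x+\gamma s)}\,\EE[B(x,y)^s].
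\end{equation}
Up to a constant factor, $B(x,y)$ is the infinite beta product $\mathbf T(x/\gamma,1/\gamma,y/\gamma)$ of \cite{LS19}, where its moments are also written in terms of Barnes' double gamma function.

Let $S_2$ be the double sine function with periods $1$ and $\gamma$. We use the following standard facts; see \cite{Rui97} and \cite[Appendix A]{KK}. The function is meromorphic and real on $\RR$. Its zeros are at $-m-n\gamma$ ($m,n\ge0$) and its poles at $m+n\gamma$ ($m,n\ge1$). It satisfies $S_2(1)=\sqrt\gamma$ and
\begin{equation}\label{e:S2}
 S_2(z+1)=\frac{S_2(z)}{2\sin(\pi z/\gamma)},\qquad S_2(z+\gamma)=\frac{S_2(z)}{2\sin\pi z},\qquad S_2(z)S_2(1+\gamma-z)=1 .
\end{equation}
As $\Im z\to\pm\infty$, uniformly in vertical strips,
\begin{equation}\label{e:S2as}
 S_2(z)\sim\exp\Bigl(\pm\frac{\pi\iu}{2\gamma}\Bigl(z^2-(1+\gamma)z+\frac{1+3\gamma+\gamma^2}6\Bigr)\Bigr).
\end{equation}
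For real $\nu$, and $t$ on the Riemann surface of the logarithm, define
\begin{equation}\label{e:Theta}
 \Theta_\nu(t)=t^{-\nu/(2\gamma)}\,\frac{S_2\bigl(\frac{1+\gamma+\nu}2+\frac{\iu\log t}{2\pi}\bigr)}{S_2\bigl(\frac{1+\gamma-\nu}2+\frac{\iu\log t}{2\pi}\bigr)} .
\end{equation}
When $(\gamma,\nu/\gamma)$ is an admissible pair, $z\mapsto\Theta_\nu(z^\gamma)$ is a Wiener--Hopf factor of the stable process with those parameters \cite{Kuz,KK}. In that range, the next lemma is essentially contained in those two papers.

\begin{lemma}\label{l:Theta}\leavevmode
\begin{enumerate}
\item[(i)] The zeros and poles of $\Theta_\nu$ satisfy $|t|=1$ and $|\arg t|\ge\pi(1+\gamma-|\nu|)$. If $|\nu|<1+\gamma$, then $\Theta_\nu>0$ on $(0,\infty)$. Also $\Theta_{-\nu}=1/\Theta_\nu$ and $\Theta_\nu(1/t)=t^{\nu/\gamma}\Theta_\nu(t)$.
\item[(ii)] $\Theta_\nu(t)\to1$ as $|t|\to0$, and $t^{\nu/\gamma}\Theta_\nu(t)\to1$ as $|t|\to\infty$, uniformly for bounded $\nu$ and $\arg t$.
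\item[(iii)] $\Theta_\nu(te^{\pm\iu\pi\gamma})=\Theta_{\nu-\gamma}(t)/(1+e^{\pm\iu\pi\nu}t)$.
\item[(iv)] For $0<\nu<1+\gamma$ and $0<\Re s<\nu/\gamma$,
\[
 M_\nu(s):=\int_0^\infty t^{s-1}\Theta_\nu(t)\,\dd t=\frac{2\pi\sqrt\gamma\,S_2(\nu)}{S_2(\gamma s)S_2(\nu-\gamma s)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the position of the zeros and poles of $S_2$ and the last identity in \eqref{e:S2}. Part (ii) follows from \eqref{e:S2as}. For (iii), put $y=\iu\log t/(2\pi)$. By the second identity in \eqref{e:S2},
\[
 \frac{\Theta_{\nu-\gamma}(t)}{\Theta_\nu(te^{\iu\pi\gamma})}=2t^{1/2}e^{\iu\pi\nu/2}\cos\pi(y-\nu/2)=1+e^{\iu\pi\nu}t ,
\]
and the other sign follows by conjugation. Part (iv) is the classical Fourier transform formula for a quotient of two double sine functions \cite{FKV,PT,Rui11}, written in the variable $t$.
\end{proof}

\subsection{The law of the functional}

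Let $\nu_+,\nu_-\in(0,1]$ be such that $\beta:=\nu_++\nu_--1\in(0,1)$. Define two positive measures on $(0,\infty)$ by
\begin{equation}\label{e:mu}
 \mu_\pm(\dd t)=t^{1/\gamma}\,\Theta_{\nu_\pm-\gamma}\Bigl(\frac t{a_\pm}\Bigr)\,\Theta_{\nu_\mp}\Bigl(\frac t{a_\mp}\Bigr)\,\frac{a_\pm\sin\pi\nu_\pm}{\pi(t^2+2a_\pm t\cos\pi\nu_\pm+a_\pm^2)}\,\dd t .
\end{equation}
If $\nu_\pm=1$, the Cauchy kernel at the end is read as its weak limit, the unit mass at $a_\pm$. Otherwise, by Lemma \ref{l:Theta}(ii), the density $\mu_\pm'(t)$ is of exact order $t^{1/\gamma}$ at zero, and
\begin{equation}\label{e:mutail}
 \mu_\pm'(t)\sim\frac{\sin\pi\nu_\pm}{\pi}\,a_+^{\nu_+/\gamma}a_-^{\nu_-/\gamma}\,t^{-1-\beta/\gamma},\qquad t\to\infty .
\end{equation}
Hence the functions
\[
 w_\pm(s)=\int_0^\infty t^s\mu_\pm(\dd t),\qquad-1-1/\gamma<\Re s<\beta/\gamma,
\]
are analytic, and bounded on closed substrips. By Lemma \ref{l:Theta}(ii), they are also continuous in $(\nu_+,\nu_-)$, up to and including $\nu_\pm=1$. Finally, put
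\begin{equation}\label{e:N}
 C=\sqrt\gamma\,\frac{S_2(\nu_+)S_2(\nu_-)}{S_2(\beta)},\qquad N=C\,a_+^{\nu_+/\gamma}a_-^{(1-\nu_+)/\gamma}\,\Theta_\beta(a_+/a_-).
\end{equation}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $(\alpha,\rho)$ be admissible, $q\in\RR$ and $a_\pm>0$. If $(\alpha-1)(\alpha+q)\le0$, then $A=\infty$ a.s. Otherwise, set
\[
 \begin{array}{lll}
 (\nu_+,\nu_-)=(\alpha\rh,\alpha\rho),&Z=\dfrac1{\gamma B(1,\alpha-1)},&\text{if }\alpha>1,\\[3mm]
 (\nu_+,\nu_-)=(1-\alpha\rh,1-\alpha\rho),\quad&Z=\dfrac{B(\alpha+\gamma,1-\alpha)}\gamma,\quad&\text{if }\alpha<1,
 \end{array}
\]
so that $\beta=|\alpha-1|$. Then $\mu_\pm/N$ are probability measures and, under $\PP_{\pm1}$,
\[
 A\overset{d}{=}Z\,W_\pm ,
\]
where $W_\pm$ has law $\mu_\pm/N$ and is independent of $Z$.
\end{theorem}

The proof rests on two properties of $w=(w_+,w_-)^T$. They hold for all $\nu_\pm$ as above and all $\gamma>0$. Write
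\[
 \mathbf S(y)=\begin{pmatrix}\sin\pi(y-\nu_+)&\sin\pi\nu_+\\ \sin\pi\nu_-&\sin\pi(y-\nu_-)\end{pmatrix}.
\]

\begin{lemma}\label{l:rec}
For $-1/\gamma<\Re s<\beta/\gamma$,
\begin{equation}\label{e:wrec}
 \mathbf S(\gamma s)\,w(s)=-\sin(\pi\gamma s)\,\mathbf a\,w(s-1).
\end{equation}
\end{lemma}

\begin{proof}
By continuity and analyticity, we may assume that $\nu_\pm<1$ and that $s$ is real. Let
\[
 H(t)=\Theta_{\nu_+}(te^{-\iu\pi\gamma}/a_+)\,\Theta_{\nu_-}(t/a_-).
\]
By Lemma \ref{l:Theta}(i) and (ii), $H$ is analytic and bounded in the closed sector $0\le\arg t\le\pi\gamma$, and it is $O(|t|^{-(1+\beta)/\gamma})$ at infinity. Cauchy's theorem therefore gives
\[
 \int_0^\infty t^{s+1/\gamma-1}H(t)\,\dd t=-e^{\iu\pi\gamma s}\int_0^\infty t^{s+1/\gamma-1}H(te^{\iu\pi\gamma})\,\dd t .
\]
By Lemma \ref{l:Theta}(iii), the values of $H$ on the two edges of the sector are, for $t>0$,
\begin{align*}
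 t^{1/\gamma-1}H(t)&=\frac{\pi\mu_+'(t)}{\sin\pi\nu_+}\Bigl(\frac{a_+}t+e^{\iu\pi\nu_+}\Bigr),\\
 t^{1/\gamma-1}H(te^{\iu\pi\gamma})&=\frac{\pi\mu_-'(t)}{\sin\pi\nu_-}\Bigl(\frac{a_-}t+e^{-\iu\pi\nu_-}\Bigr).
\end{align*}
Consequently,
\[
 \frac{a_+w_+(s-1)+e^{\iu\pi\nu_+}w_+(s)}{\sin\pi\nu_+}=-e^{\iu\pi\gamma s}\,\frac{a_-w_-(s-1)+e^{-\iu\pi\nu_-}w_-(s)}{\sin\pi\nu_-}.
\]
The imaginary part of this identity is the second row of \eqref{e:wrec}. After multiplication by $e^{-\iu\pi\gamma s}$, its imaginary part is the first row.
\end{proof}

\begin{lemma}\label{l:mass}
We have $w_+(0)=w_-(0)=N$.
\end{lemma}

\begin{proof}
Again we may assume that $\nu_\pm<1$. Setting $s=0$ in \eqref{e:wrec} gives $w_+(0)=w_-(0)$. Both $w_+(0)$ and $N$ are homogeneous of degree $1/\gamma$ in $(a_+,a_-)$, so take $a_+=1$ and $a_-=1/x$. Then $w_+(0)$ equals
\[
 f(x)=\int_0^\infty t^{1/\gamma-1}k(t)\Theta_{\nu_-}(xt)\,\dd t,\qquad k(t)=\frac1\pi\Im\Theta_{\nu_+}(te^{-\iu\pi\gamma})>0 .
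\]
Rotating the ray of integration shows that $\int_0^\infty t^{s-1}k(t)\,\dd t=\pi^{-1}\sin(\pi\gamma s)M_{\nu_+}(s)$ for $0<s<\nu_+/\gamma$. Let $1-\nu_+<z<\nu_-$. We apply Tonelli's theorem, Lemma \ref{l:Theta}(iv), and the consequence $S_2(z)S_2(1-z)=2\sin\pi z$ of \eqref{e:S2}:
\begin{align*}
 \int_0^\infty x^{z/\gamma-1}f(x)\,\dd x&=\frac{\sin\pi z}\pi\,M_{\nu_+}\Bigl(\frac{1-z}\gamma\Bigr)M_{\nu_-}\Bigl(\frac z\gamma\Bigr)\\
 &=\frac{2\pi\gamma\,S_2(\nu_+)S_2(\nu_-)}{S_2(z+\nu_+-1)S_2(\nu_--z)}=C\,M_\beta\Bigl(\frac{z+\nu_+-1}\gamma\Bigr).
\end{align*}
Since $f$ is continuous, uniqueness of Mellin transforms gives $f(x)=Cx^{(\nu_+-1)/\gamma}\Theta_\beta(x)$, which is $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\alpha=1$, then $T_0=\infty$ and $X$ is recurrent. It spends an infinite time in $[1,2]$, so $A=\infty$. For $\alpha\ne1$, write $A=\int_0^\infty a_{J_t}e^{\delta\xi_t}\,\dd t$. Here $\xi_t\to-\infty$ if $\alpha>1$, and $\xi_t\to+\infty$ if $\alpha<1$. Thus $A=\infty$ whenever $(\alpha-1)\delta\le0$.

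Now let $(\alpha-1)\delta>0$, so that $\theta=\beta/\gamma$. In both cases of the theorem, \eqref{e:F} reads
\[
 F_1(\delta s)=\pi^{-1}\Gamma(\alpha-\delta s)\Gamma(1+\delta s)\,\mathbf S(\gamma s).
\]
The moments of $Z$ are finite for $-1<\Re s<1/\gamma$, and $\theta<1/\gamma$. By \eqref{e:B} and the reflection formula, for $0<\Re s<\theta$,
\[
 \EE[Z^s]=\frac{\Gamma(1-\delta s)}{\gamma\,\Gamma(\alpha-\delta s)}\,\EE[Z^{s-1}]=\frac{\pi s\,\EE[Z^{s-1}]}{\Gamma(\alpha-\delta s)\Gamma(1+\delta s)\sin\pi\gamma s}.
\]
Together with Lemma \ref{l:rec}, these two identities show that $m(s)=\EE[Z^s]\,w(s)/N$ satisfies \eqref{e:rec}. Lemma \ref{l:mass} gives $m_\pm(0)=1$. By Proposition \ref{p:verif}, $\EE_{\pm1}[A^s]=\EE[Z^s]\,\EE[W_\pm^s]$ for $-1<\Re s<\theta$, which proves the theorem.
\end{proof}

\begin{remark}
If $X$ has no negative jumps, then $\nu_+=1$ and $W_+=a_+$. So $Z$ is the functional of that process, with $a_+=1$, in agreement with \cite{LS19}.

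Next take $\alpha>1$, $q=0$ and $a_\pm=1$. Then $Z$ is the positive $1/\alpha$-stable variable, with $\EE[Z^s]=\Gamma(1-\alpha s)/\Gamma(1-s)$. Since $\nu_+-\gamma=-\nu_-$, the two factors $\Theta$ in \eqref{e:mu} cancel, and for two-sided jumps
\[
 w_+(s)=\frac{\sin\pi\alpha\rh}\pi\int_0^\infty\frac{t^{s+1/\alpha}\,\dd t}{t^2+2t\cos\pi\alpha\rh+1}=\frac{\sin\pi\rh(1+\alpha s)}{\sin\pi(s+1/\alpha)} .
\]
We recover \eqref{e:KKPW}, together with the factorisation of \cite{LS14}.
\end{remark}

\begin{remark}
The measures \eqref{e:mu} were found as follows. The entries of $\mathbf S(y)/\sin\pi y$ are combinations of $1$, $\cot\pi y$ and $1/\sin\pi y$, and the last two are the Mellin multipliers of the Hilbert transform. The shift $s\mapsto s-1$ corresponds to division by $t$. Thus \eqref{e:wrec} is a single singular integral equation on the real line, and Carleman's classical method \cite{Mus} reduces it to finding a function $H$ with prescribed argument on the boundary. Lemma \ref{l:mass} is a form of the hyperbolic analogue of Barnes' first lemma.
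\end{remark}

\section{The signed case}\label{s:signed}

Assume that $(\alpha-1)\delta>0$, and keep the notation of Theorem \ref{t:main}. Write $A=a_+A^++a_-A^-$, where
\[
 A^\pm=\int_0^{T_0}|X_t|^q\one_{\{\pm X_t>0\}}\,\dd t .
\]
A vanishing weight is obtained from Theorem \ref{t:main} by monotone convergence, so it remains to consider weights of opposite signs. After replacing $X$ by $-X$ if necessary, and dividing by $a_+$, we may work under $\PP_1$ with $a_+=1$ and $a_-=-b<0$. We may also assume that $\nu_+<1$, since otherwise $A^-=0$.

For $\lambda=be^{\iu\omega}$ with $0\le\omega\le\pi$, and $0<s<\theta$, put
\[
 I(s,\lambda)=\frac{\sin\pi\nu_+}\pi\int_{\mathcal C_\omega}\frac{t^{s+1/\gamma}\,\Theta_{\nu_+-\gamma}(t)\,\Theta_{\nu_-}(t/\lambda)}{t^2+2t\cos\pi\nu_++1}\,\dd t .
\]
If $\gamma>\nu_-$, the contour is $\mathcal C_\omega=(0,\infty)$. If $\gamma\le\nu_-$ and $b\ne1$, it is $r\mapsto re^{\iu\omega\chi(r)}$, $r>0$, where $\chi$ is a fixed smooth real function with $\chi(b)=1$ and compact support in $(0,\infty)\setminus\{1\}$.

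\begin{theorem}\label{t:signed}
Let $A=A^+-bA^-$ and $\lambda=be^{\iu\pi}$. For $0<s<\theta$,
\begin{equation}\label{e:signed}
 \EE_1[|A|^s;A>0]+e^{\iu\pi s}\,\EE_1[|A|^s;A<0]=\frac{\EE[Z^s]\;I(s,\lambda)}{C\,\lambda^{(1-\nu_+)/\gamma}\,\Theta_\beta(1/\lambda)} .
\end{equation}
If $b=1$ and $\gamma\le\nu_-$, the right-hand side is to be read as its limit as $b\to1$.
\end{theorem}

For non-integer $s$, the real and imaginary parts of \eqref{e:signed} give the two expectations separately, so the law of $A$ is determined. The signed area ($\alpha>1$, $q=b=1$) falls in the case $\gamma>\nu_-$.

\begin{proof}
Let $g(\lambda)=\EE_1[(A^++\lambda A^-)^s]$. We have $A^+>0$, and $\EE_1[(A^++A^-)^s]<\infty$ by Theorem \ref{t:main}. Hence $g$ is analytic for $|\arg\lambda|<\pi$ and continuous up to $\arg\lambda=\pi$, where it equals the left-hand side of \eqref{e:signed}. For $\lambda>0$, Theorem \ref{t:main} says that $g(\lambda)$ equals the right-hand side. It therefore suffices to show that, as $\omega$ runs from $0$ to $\pi$, the right-hand side is the analytic continuation of its values for $\lambda>0$.

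Suppose that $\gamma>\nu_-$. By Lemma \ref{l:Theta}(i), $\Theta_{\nu_-}$ and $\Theta_\beta$ have no zeros or poles for $|\arg t|\le\pi$. The integral converges locally uniformly in $\lambda$ by Lemma \ref{l:Theta}(ii), and the claim follows.

Suppose that $\gamma\le\nu_-$ and $b\neq1$. The denominator is analytic and non-zero near $|\lambda|=b$. The poles of the integrand lie on $\{|t|=1,\ \arg t\ne0\}$ and on $\{|t|=b,\ \arg t\ne\omega\}$, and $\mathcal C_\omega$ avoids both sets. So the integral over $\mathcal C_{\omega_0}$ is analytic in $\lambda$ near $be^{\iu\omega_0}$. By Cauchy's theorem, it equals the integral over $\mathcal C_\omega$ when $\lambda=be^{\iu\omega}$ and $\omega$ is near $\omega_0$. This proves the claim.

The remaining case follows from the continuity of the left-hand side in $b$.
\end{proof}

\section{The killed case}\label{s:killed}

We return to positive weights. Let $X$ have two-sided jumps and any index $\alpha\in(0,2)$, and let $p\in(0,1)$ and $\delta\ne0$. (If $\delta=0$, then $A_\zeta$ is an additive functional of the chain $J$ and has a phase-type law.) With $\eta,\eta'>0$ as in \eqref{e:eta}, set
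\[
 \begin{array}{lll}
 (\nu_+,\nu_-)=(\alpha\rh+\eta,\ \alpha\rho+\eta),&Z=\dfrac{B(\gamma,\eta)}{\gamma B(1-\eta,\eta')},&\text{if }\delta>0,\\[3mm]
 (\nu_+,\nu_-)=(1-\alpha\rh+\eta,\ 1-\alpha\rho+\eta),\quad&Z=\dfrac{U\,B(\alpha+\gamma,\eta')}{\gamma B(1-\eta,\eta)},\quad&\text{if }\delta<0.
 \end{array}
\]
All factors are independent, and $U$ has the beta law with parameters $(1,\eta/\gamma)$. These are the half-line variables of \cite{LS19}, for a different value of the positivity parameter. We have $\nu_\pm\in(0,1)$ and $\beta=\eta+\eta'\in(0,1)$. Let $w_\pm$ be the Mellin transforms of the measures \eqref{e:mu} for these parameters, and put
\[
 d_+=p\sin\pi\alpha\rh,\qquad d_-=\sin\pi\nu_+ .
\]

\begin{theorem}\label{t:killed}
For $-1<\Re s<\theta$,
\begin{equation}\label{e:killed}
 \EE_{\pm1}[A_\zeta^s]=\EE[Z^s]\,d_\pm\Bigl[c_0\,w_\pm\Bigl(s+\frac\eta\gamma\Bigr)\pm c_1\,w_\pm\Bigl(s+\frac{\eta-1}\gamma\Bigr)\Bigr],
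\end{equation}
where $(c_0,c_1)$ is the unique pair for which both right-hand sides equal $1$ at $s=0$.
\end{theorem}

\begin{proof}
The linear system for $(c_0,c_1)$ has determinant
\[
 -d_+d_-\Bigl[w_+\Bigl(\frac\eta\gamma\Bigr)w_-\Bigl(\frac{\eta-1}\gamma\Bigr)+w_-\Bigl(\frac\eta\gamma\Bigr)w_+\Bigl(\frac{\eta-1}\gamma\Bigr)\Bigr]<0,
\]
so the pair exists and is unique. Denote the right-hand side of \eqref{e:killed} by $m_\pm(s)$, and the square bracket in it by $v_\pm(s)$. The moments of $Z$ are finite for $-1<\Re s<(1-\eta)/\gamma$, and $\theta<(1-\eta)/\gamma$. So $m$ is analytic in $-1<\Re s<\theta$ and bounded on closed substrips. It remains to check \eqref{e:rec}. Let $0<\Re s<\theta$.

Let $\mathbf e=\diag(1,-1)$, and note that $\mathbf S(y-1)=-\mathbf e\,\mathbf S(y)\,\mathbf e$. Applying Lemma \ref{l:rec} at $s+\eta/\gamma$ and at $s+(\eta-1)/\gamma$, we find that
\[
 \mathbf S(\gamma s+\eta)\,v(s)=-\sin\pi(\gamma s+\eta)\,\mathbf a\,v(s-1).
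\]
By \eqref{e:roots}, $\sin\pi\nu_+\sin\pi\nu_-=p^2\sin\pi\alpha\rho\,\sin\pi\alpha\rh$. Hence, with $\mathbf d=\diag(d_+,d_-)$,
\[
 F_p(\delta s)\,\mathbf d=\pi^{-1}\Gamma(\alpha-\delta s)\Gamma(1+\delta s)\,\mathbf d\,\mathbf S(\gamma s+\eta).
\]
Finally, we use \eqref{e:B}, the relation $z_1+z_2=\alpha-1$ and, if $\delta<0$, the identity $\EE[U^s]=\frac{\gamma s}{\gamma s+\eta}\EE[U^{s-1}]$. In both cases they give
\[
 \EE[Z^s]=\frac{s\,\Gamma(\eta+\gamma s)\Gamma(1-\eta-\gamma s)}{\Gamma(\alpha-\delta s)\Gamma(1+\delta s)}\,\EE[Z^{s-1}]=\frac{\pi s\,\EE[Z^{s-1}]}{\Gamma(\alpha-\delta s)\Gamma(1+\delta s)\sin\pi(\gamma s+\eta)} .
\]
The last three displays combine to give \eqref{e:rec}, and Proposition \ref{p:verif} completes the proof.
\end{proof}

\begin{remark}
For $-1<\Re s<0$ and every $p\in(0,1)$,
\[
 \EE_{\pm1}[A_\zeta^s]=(1-p)\sum_{n\ge1}p^{n-1}\,\EE_{\pm1}[A_{\sigma_n}^s].
\]
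Thus \eqref{e:killed} is a generating function which determines the law of $A_{\sigma_n}$ for each $n$. For $V=1$, it determines the law of the time of the $n$th change of sign. The term $n=1$ is the subject of \cite{Kuz,KP,LS19}.
\end{remark}

\section{Applications}\label{s:app}

In this section $p=1$ and $(\alpha-1)\delta>0$. We use the notation of Theorem \ref{t:main}, together with $\theta=(\alpha-1)/\delta$ and
\[
 \Phi(a_+,a_-)=\frac{a_+^{\nu_+/\gamma}a_-^{\nu_-/\gamma}}N=\frac{a_-^\theta}{C\,\Theta_\beta(a_+/a_-)} .
\]
By Lemma \ref{l:Theta}(i), $\Phi$ is symmetric in its two arguments.

\subsection{Extinction and explosion times}

Let $\sigma(y)=\sigma_\pm|y|^r$ for $\pm y>0$, where $\sigma_\pm>0$, and take $V=\sigma^{-\alpha}$. Changing the time of $X$ by the inverse of $t\mapsto A_t$ gives the usual weak solution of $\dd Y_t=\sigma(Y_{t-})\,\dd X_t$; see \cite{DK}. Its lifetime is $A$. Theorem \ref{t:main} therefore gives the law of the time at which $Y$ hits zero when $\alpha>1$ and $r<1$, and the law of its explosion time when $\alpha<1$ and $r>1$.

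\begin{corollary}
Let $X$ have two-sided jumps, and let $a_\pm>0$. For real $s$, the moment $\EE_{\pm1}[A^s]$ is finite if and only if $-1-(\alpha\wedge1)/\gamma<s<\theta$. Moreover,
\[
 \PP_{\pm1}(A>t)\sim\frac{\sin\pi\nu_\pm}{\pi\theta}\,\EE[Z^\theta]\,\Phi(a_+,a_-)\,t^{-\theta},\qquad t\to\infty .
\]
\end{corollary}

\begin{proof}
The moments of $W_\pm$ are finite exactly for $-1-1/\gamma<s<\theta$. Those of $Z$ are finite exactly for $s<1/\gamma$ if $\alpha>1$, and for $s>-1-\alpha/\gamma$ if $\alpha<1$. This proves the first claim. Since $Z$ has a finite moment of some order greater than $\theta$, the second follows from \eqref{e:mutail} and Breiman's lemma \cite{Bre}.
\end{proof}

\subsection{The excursion measure}

Let $\alpha\in(1,2)$, and let $n$ be the measure of the excursions of $X$ away from zero. We take the local time to be the occupation density, so that
\begin{equation}\label{e:occ}
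 n\Bigl(\int_0^{T_0}f(X_t)\,\dd t\Bigr)=\int_\RR f(x)\,\dd x,\qquad f\ge0;
\end{equation}
see \cite[\S4.3]{KKPW}. Under $n$, the letter $A$ denotes the integral of $V(X_t)$ over the whole excursion.

\begin{theorem}\label{t:exc}\leavevmode
\begin{enumerate}
\item[(i)] If $q>-1$ and $a_\pm>0$, then
\[
 n(1-e^{-A})=\Gamma(1-\theta)\,\EE[Z^{\theta-1}]\,\Phi(a_+,a_-).
\]
\item[(ii)] If $V(x)=|x|^q\sgn x$, with $q>-(\alpha+1)/2$ and $q\ne-1$, then
\[
 n(1-\cos A)=\Gamma(1-\theta)\,\EE[Z^{\theta-1}]\,\frac{S_2(\alpha-1)}{\sqrt\gamma\,S_2(\alpha\rho)S_2(\alpha\rh)}\,\frac{S_2\bigl(\frac{q+1}2\bigr)}{S_2\bigl(\frac{q+2\alpha-1}2\bigr)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that, for all $q>-\alpha$ and $a_\pm>0$,
\begin{equation}\label{e:crit}
 a_+\EE_1[A^{\theta-1}]+a_-\EE_{-1}[A^{\theta-1}]=\gamma\,\EE[Z^{\theta-1}]\,\Phi(a_+,a_-).
\end{equation}
Add the two rows of \eqref{e:wrec} at $s=\theta-\epsilon$, and let $\epsilon\downarrow0$. On the left, the coefficient of $w_\pm(s)$ is
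\[
 \sin\pi\nu_\mp-\sin\pi(\nu_\mp-\gamma\epsilon)=\pi\gamma\epsilon\cos\pi\nu_\mp+O(\epsilon^2),
\]
while $\epsilon\,w_\pm(s)\to\pi^{-1}N\Phi\sin\pi\nu_\pm$ by \eqref{e:mutail}. So the left-hand side tends to $\gamma N\Phi\sin\pi(\nu_++\nu_-)=-\gamma N\Phi\sin\pi\beta$. The right-hand side tends to $-\sin(\pi\beta)\sum_\pm a_\pm w_\pm(\theta-1)$. Now \eqref{e:crit} follows from Theorem \ref{t:main}.

(i) Here $\theta<1$. Write $1-e^{-A}=\int_0^{T_0}V(X_t)\exp(-\int_t^{T_0}V(X_u)\,\dd u)\,\dd t$. By the Markov property, \eqref{e:occ} and scaling,
\[
 n(1-e^{-A})=\int_\RR V(x)\,\EE_x[e^{-A}]\,\dd x=\frac{\Gamma(1-\theta)}\gamma\sum_\pm a_\pm\EE_{\pm1}[A^{\theta-1}],
\]
and we apply \eqref{e:crit}.

(ii) Let $L=C^{-1}S_2(\frac{\gamma-\beta}2)/S_2(\frac{\gamma+\beta}2)$. The claim is that $n(1-\cos A)=\Gamma(1-\theta)\EE[Z^{\theta-1}]L$. By \eqref{e:Theta} and the first identity in \eqref{e:S2}, $C\,\Theta_\beta(e^{-\iu\pi})=e^{\iu\pi\theta/2}/L$. Hence the meromorphic continuation of $\Phi$ satisfies
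\[
 \Phi(e^{-\iu\pi/2},e^{\iu\pi/2})=L,\qquad\Phi(1,e^{\iu\pi})=e^{\iu\pi\theta/2}L .
\]
If $q>-1$, then $n(1\wedge(A^++A^-))<\infty$ by (i). The left-hand side of (i) is therefore analytic for $\Re a_\pm>0$ and continuous up to the boundary. Taking $a_\pm=e^{\mp\iu\pi/2}$ proves the claim.

If $-(\alpha+1)/2<q<-1$, then $1<\theta<2$. Put $\bar A=A^++A^-$. By Theorem \ref{t:main}, $\EE_x[\bar A]=O(|x|^\gamma)$. Since $q<-1<q+\gamma$, the argument used in (i) gives
\[
 n\Bigl(\int_0^{\bar A}(1\wedge r)\,\dd r\Bigr)=\int_\RR|x|^q\,\EE_x[1\wedge\bar A]\,\dd x<\infty .
\]
Thus $\bar A<\infty$ $n$-a.e., and Fubini's theorem applies to the identity $1-\cos A=\int_0^{T_0}V(X_t)\sin(A-A_t)\,\dd t$. Using $\int_0^\infty y^{-\theta}\sin y\,\dd y=\Gamma(1-\theta)\cos(\pi\theta/2)$, we obtain
\[
 n(1-\cos A)=\int_\RR V(x)\,\EE_x[\sin A]\,\dd x=\frac{\Gamma(1-\theta)}\gamma\cos\frac{\pi\theta}2\sum_\pm\pm\,\EE_{\pm1}[|A|^{\theta-1}\sgn A].
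\]
Since $0<\theta-1<\theta$, the left-hand side of \eqref{e:crit} with $a_+=1$ is analytic for $|\arg a_-|<\pi$ and continuous up to $a_-=e^{\iu\pi}$, as in the proof of Theorem \ref{t:signed}. At that point, \eqref{e:crit} reads
\[
 \sum_\pm\pm\,\EE_{\pm1}\bigl[|A|^{\theta-1}(\one_{\{A>0\}}-e^{\iu\pi\theta}\one_{\{A<0\}})\bigr]=\gamma\,\EE[Z^{\theta-1}]\,e^{\iu\pi\theta/2}L .
\]
Multiplying by $e^{-\iu\pi\theta/2}$ and taking real parts completes the proof.
\end{proof}

Part (i) is the Laplace exponent of the bivariate subordinator obtained by evaluating the functionals of the two half-lines at inverse local time. It shows that the law of this subordinator depends on $\rho$ only through a linear change of time. For $q=0$, the exponent reduces to
\[
 \frac{\sin(\pi/\alpha)}{\sin\pi\rho}\,\frac{a_+-a_-}{a_+^{1/\alpha}-a_-^{1/\alpha}},
\]
which corresponds to the uniform law of Fitzsimmons and Getoor \cite{FG} for the time that a bridge spends positive.

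Simon \cite[\S2.2]{Sim07} showed that $\int_0^t|X_u|^q\sgn(X_u)\,\dd u$, taken at inverse local time, is a symmetric $\theta$-stable process for every $q>-(\alpha+1)/2$; the integral is a principal value if $q\le-1$. The jumps of this process are the values of $A$ on the excursions, so its scale parameter is $n(1-\cos A)$. Part (ii) evaluates it for all $q\ne-1$. As $q\to-1$, the formula tends to $\pi$, which is the known value for the Hilbert transform of local time \cite[Theorem V.7]{Ber}.

\end{document}
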